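\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A lower bound for the cyclicity of hyperbolic polycycles]{A short proof of a lower bound for the cyclicity of hyperbolic polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma^n$ be a hyperbolic polycycle with $n$ sides of a smooth or polynomial planar vector field. Buzzi, Gasull and Santana bounded its cyclicity from below by counting how often the partial products of the hyperbolicity ratios cross the value $1$. We give a short and elementary proof of their theorem, in both settings. We use perturbations that leave the Dulac maps unchanged and insert translations between them, so that the limit cycles are found by applying the Intermediate Value Theorem to one explicit function. The polynomial case then follows from a single approximation. As by-products, the limit cycles are hyperbolic and the bound improves for some resonant polycycles.
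\end{abstract}

\maketitle

\section{Introduction and Main Result}

Let $X$ be a $C^\infty$ vector field on $\mathbb{R}^2$. A \emph{hyperbolic polycycle} $\Gamma^n$ of $X$ is the union of hyperbolic saddles $p_1,\dots,p_n$, with repetitions allowed, and of distinct regular orbits $L_1,\dots,L_n$, with $L_i$ going from $p_{i-1}$ to $p_i$, along one side of which a first return map is defined. The indices of these objects are always taken modulo $n$. The last condition means that the orbits passing close to $L_i$ on that side cross the hyperbolic sector of $p_i$ bounded by $L_i$ and $L_{i+1}$, and then follow $L_{i+1}$ on the same side. If $\lambda_i^s<0<\lambda_i^u$ are the eigenvalues of $X$ at $p_i$, then $r_i=|\lambda_i^s|/\lambda_i^u$ is called the \emph{hyperbolicity ratio} of $p_i$.

By a theorem of Cherkas \cite{Cherkas}, $\Gamma^n$ is attracting if $r_1\cdots r_n>1$ and repelling if $r_1\cdots r_n<1$. A perturbation that detaches one saddle from the polycycle may therefore reverse its stability and create a limit cycle. Han, Wu and Bi \cite{HWB} iterated this step and obtained $n$ limit cycles when the products $r_1\cdots r_i$ lie alternately above and below $1$. Santana \cite{Santana} adapted their result to non-smooth vector fields. Buzzi, Gasull and Santana \cite{BGS} gave a more detailed proof, in which the ratios are arbitrary and the saddles are detached in any order, and they also covered polynomial perturbations. The birth of $n$ limit cycles in generic unfoldings was studied by Dukov \cite{Duk2024}, who later obtained $n+1$ of them in generic $(n+1)$-parameter families with $r_1\cdots r_n=1$, see \cite{Duk2025}. For upper bounds, see Mourtada \cite{Mourtada} and Roussarie \cite[Chapter 5]{Roussarie}.

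The purpose of this paper is to give a simpler proof of the main theorem of \cite{BGS}. The mechanism is as follows. The passage near $p_i$ is described by a Dulac map $D_i(s)$, which is comparable to $s^{r_i}$. We replace it by
\begin{equation}\label{shift}
	s\mapsto D_i(a_i+s)-D_i(a_i), \qquad a_i\geqslant0.
\end{equation}
This map fixes $0$ and depends continuously on $a_i$, but its exponent at $0$ jumps from $r_i$ to $1$ as soon as $a_i>0$. Hence any factor can be deleted from the product $r_1\cdots r_n$ by an arbitrarily small and explicit change of the parameters.

We recall the setting of \cite{BGS}. Let $\mathfrak{X}^\infty$ be the space of $C^\infty$ planar vector fields with the strong Whitney $C^\infty$-topology. For finite $r\geqslant1$, let $\mathcal{P}^r$ be the space of planar polynomial vector fields of all degrees with the weak $C^r$-topology, see \cite[Chapter 2]{Hirsch}. Thus $Y\to X$ in $\mathcal{P}^r$ means that $\|Y-X\|_{r,K}\to0$ for every compact set $K$, where $\|\cdot\|_{r,K}$ is the $C^r$-norm on $K$. About $\mathfrak{X}^\infty$ we only need that $X+\sum_{i=1}^n\mu_iW_i\to X$ as $\mu\to0$, whenever the $W_i$ are smooth and have compact support.

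Let $\mathcal{X}$ be one of these spaces and let $d_H$ be the Hausdorff distance. We write $\textit{Cycl}\,(X,\mathcal{X},\Gamma^n)\geqslant k$ if there are vector fields $Y_\varepsilon\in\mathcal{X}$, $\varepsilon>0$, which tend to $X$ as $\varepsilon\to0$, such that $Y_\varepsilon$ has at least $k$ limit cycles $\gamma$ with $d_H(\gamma,\Gamma^n)<\varepsilon$.

For a permutation $\sigma$ of $\{1,\dots,n\}$, put $R_{i,\sigma}=r_{\sigma(1)}\cdots r_{\sigma(i)}$ for $1\leqslant i\leqslant n$, and $R_{0,\sigma}=R_{1,\sigma}^{-1}$. The lower bound of \cite{BGS} is
	\[\Delta(\Gamma^n)=\max_\sigma\,\#\bigl\{i\in\{1,\dots,n\}\colon (R_{i,\sigma}-1)(R_{i-1,\sigma}-1)<0\bigr\}.\]
It is more convenient for us to work with subsets than with permutations. Given $J\subset\{1,\dots,n\}$, let $r_J=\prod_{j\in J}r_j$. We call a chain of subsets $J_1\supset\dots\supset J_k$ \emph{alternating} if the numbers $r_{J_1}-1,\dots,r_{J_k}-1$ are nonzero and have alternating signs. Let $\Delta^*(\Gamma^n)$ be the largest length $k$ of an alternating chain, or $0$ if there is none.

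\begin{theorem}\label{Main}
	Let $\Gamma^n$ be a hyperbolic polycycle of $X\in\mathcal{X}$, where $\mathcal{X}=\mathfrak{X}^\infty$ or $\mathcal{X}=\mathcal{P}^r$ with $r\geqslant1$. Then
		\[\textit{Cycl}\,(X,\mathcal{X},\Gamma^n)\geqslant\Delta^*(\Gamma^n)\geqslant\Delta(\Gamma^n).\]
	Moreover, the $\Delta^*(\Gamma^n)$ limit cycles can be taken hyperbolic.
\end{theorem}

The bound by $\Delta(\Gamma^n)$ is \cite[Theorem 1]{BGS}. The idea of reversing the stability by discarding saddles comes from \cite{HWB,BGS}, and bump functions on the sides and polynomial approximation are also used in \cite{BGS}. Writing the return map as a composition of Dulac maps and translations is classical, see \cite{Mourtada,Roussarie,Duk2023}, and so is perturbing inside a flow box. Our contribution is to combine exact translations with the substitution \eqref{shift}, and to leave the approximation until the end; see Remark~\ref{Comparison}. Apart from basic facts on flows, we use only the Stable Manifold Theorem, Sard's Theorem in one variable and the Weierstrass Approximation Theorem.

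In Section~\ref{Sec2} we construct the perturbation and obtain the equations of its periodic orbits. In Section~\ref{Sec3}, which contains the main step, we find solutions of these equations. Section~\ref{Sec4} completes the proof of Theorem~\ref{Main}, and Section~\ref{Sec5} compares the two bounds.

\section{Dulac maps and translations}\label{Sec2}

\subsection{The Dulac map}

Let $\varphi$ be the flow of $X$. Choose a point $q_i\in L_i$ and a vector $v_i$, normal to $L_i$ at $q_i$, which points to the side of the return map. If $\rho>0$ is small, then the maps
	\[\Phi_i(t,s)=\varphi(t,q_i+sv_i), \qquad (t,s)\in[0,1]\times[-2\rho,2\rho],\]
are diffeomorphisms onto pairwise disjoint \emph{boxes} $B_i$, and $B_i\cap\Gamma^n=\Phi_i([0,1]\times\{0\})$. In these coordinates $X=\partial/\partial t$, so the orbits enter $B_i$ at $t=0$ and leave it at $t=1$. Let $A_i(0)$ be the compact arc of $\Gamma^n$ that goes from $\Phi_i(1,0)$ to $p_i$ along $L_i$, and then to $\Phi_{i+1}(0,0)$ along $L_{i+1}$.

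We say that a function $f$ has \emph{order} $\alpha>0$ if $f(s)/s^\alpha$ stays between two positive constants as $s\to0^+$. Orders multiply under composition, and a smooth function with $f(0)=0$ and $f'(0)>0$ has order $1$. The next result is well known and concerns only the unperturbed vector field. We prove it for completeness.

\begin{proposition}\label{P1}
	There is $\delta>0$ such that, for every $i$ and every $s\in(0,\delta)$, the orbit of $X$ leaving $B_i$ at $\Phi_i(1,s)$ next meets $B_1\cup\dots\cup B_n$ at a point $\Phi_{i+1}(0,D_i(s))$. Moreover:
	\begin{enumerate}[label=(\alph*)]
		\item $D_i$ has order $r_i$, and it is smooth with $D_i'>0$ on $(0,\delta)$;
		\item the arc of orbit $A_i(s)$ between these two points satisfies $d_H(A_i(s),A_i(0))\to0$ as $s\to0^+$.
	\end{enumerate}
\end{proposition}

\begin{proof}
By the Stable Manifold Theorem, on a neighborhood of $p_i$ disjoint from the boxes there are smooth coordinates $(x,y)$ in which the axes are invariant, $L_i$ arrives along the positive $y$-axis and $L_{i+1}$ leaves along the positive $x$-axis. Then $X$ takes the form
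	\[\dot x=x\,U(x,y), \qquad \dot y=-y\,V(x,y),\]
with $U$, $V$ smooth, $U(0,0)=\lambda_i^u$ and $V(0,0)=|\lambda_i^s|$. After rescaling the coordinates, we may assume that $U,V\geqslant m>0$ on $[0,1]^2$. For $0<\xi<1$, the orbit starting at $(\xi,1)$ stays in this square until it reaches a point $(1,d(\xi))$, at some time $T$. For $0\leqslant t\leqslant T$ we have
\begin{equation}\label{exp}
	x(t)\leqslant e^{-m(T-t)}, \qquad y(t)\leqslant e^{-mt},
\end{equation}
and hence $\int_0^T(x+y)\,dt\leqslant2/m$. Since $U$ and $V$ are Lipschitz on the square, we get
	\[-\ln\xi=\int_0^TU\,dt=\lambda_i^u\,T+O(1), \qquad -\ln d(\xi)=\int_0^TV\,dt=|\lambda_i^s|\,T+O(1),\]
uniformly in $\xi$. Thus $\ln d(\xi)=r_i\ln\xi+O(1)$, that is, $d$ has order $r_i$. Also, $T\to\infty$ as $\xi\to0^+$. By \eqref{exp} the arc from $(\xi,1)$ to $(1,d(\xi))$ lies in $\{xy\leqslant e^{-mT}\}$, so it converges to the union of the two sides of the square that lie on the axes.

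The passages from the exit of $B_i$ to $\{y=1\}$, and from $\{x=1\}$ to the entrance of $B_{i+1}$, follow compact regular arcs of $\Gamma^n$. They are given by local diffeomorphisms fixing $0$, which are increasing by the choice of $v_i$ and $v_{i+1}$. Composing them with $d$, we obtain a map $D_i$ of order $r_i$ and arcs $A_i(s)$ satisfying (b). As a transition map between transverse sections, $D_i$ is smooth and $D_i'$ does not vanish. Since $D_i>0$ and $D_i(0^+)=0$, we have $D_i'>0$.

Finally, if a point of $A_i(s)$ other than its ends lies in a box $B_j$, then $A_i(s)$ crosses $B_j$ from entrance to exit. In particular it meets $\Phi_j(\{1/2\}\times[-2\rho,2\rho])$. This compact set is disjoint from $A_i(0)$, so by (b) this cannot happen for small $s$.
\end{proof}

We put $D_i(0)=0$, so that $D_i$ is continuous and strictly increasing on $[0,\delta)$.

\subsection{The perturbation}

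Fix a smooth function $\beta\geqslant0$ with support in $(0,1)$ and $\int_0^1\beta=1$, and a smooth function $\chi$ with support in $(-2\rho,2\rho)$ and equal to $1$ on $[-\rho,\rho]$. Let $W_i$ be the smooth vector field that vanishes outside $B_i$ and equals $\beta(t)\chi(s)\,\partial/\partial s$ in the coordinates of $B_i$. We consider the family
	\[X_\mu=X+\mu_1W_1+\dots+\mu_nW_n, \qquad \mu\in\mathbb{R}^n,\]
and the cyclic system of equations
\begin{equation}\label{system}
	u_{i+1}=D_i(u_i)+\mu_{i+1}, \qquad i\in\{1,\dots,n\},
\end{equation}
where $u_{n+1}=u_1$ and $\mu_{n+1}=\mu_1$. We call a solution $u\in(0,\delta)^n$ \emph{simple} if $\prod_{i=1}^nD_i'(u_i)\neq1$.

\begin{proposition}\label{P2}
	For every $\varepsilon>0$ there is $\eta\in(0,\delta)$ with the following property. If $\mu\in\mathbb{R}^n$ and $u\in(0,\eta)^n$ is a simple solution of \eqref{system}, then $\max_i|\mu_i|<\varepsilon$ and $X_\mu$ has a hyperbolic limit cycle $\gamma_u$ with $d_H(\gamma_u,\Gamma^n)<\varepsilon$. Distinct solutions give distinct limit cycles.
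\end{proposition}

\begin{proof}
For small $\eta$, all the numbers $u_i$ and $D_i(u_i)$ lie in $(0,\min\{\rho,\varepsilon\})$, and so $|\mu_i|<\varepsilon$ by \eqref{system}. In $B_{i+1}$ the orbits of $X_\mu$ are the solutions of $ds/dt=\mu_{i+1}\beta(t)\chi(s)$. The function
\begin{equation}\label{crossing}
	s(t)=D_i(u_i)+\mu_{i+1}\int_0^t\beta, \qquad t\in[0,1],
\end{equation}
goes monotonically from $D_i(u_i)$ to $u_{i+1}$. Hence it stays where $\chi=1$, and it is one of these solutions. Outside the interiors of the boxes we have $X_\mu=X$. Therefore the $n$ crossings \eqref{crossing} and the $n$ arcs $A_i(u_i)$ form a periodic orbit $\gamma_u$ of $X_\mu$. This orbit leaves $B_i$ only at $\Phi_i(1,u_i)$, so it determines $u$.

The same computation for nearby orbits shows that the return map of $\gamma_u$ is the composition of the maps $s\mapsto D_i(s)+\mu_{i+1}$. Its derivative at $u_1$ is $\prod_iD_i'(u_i)\neq1$, so $\gamma_u$ is a hyperbolic limit cycle. As $\eta\to0$, the crossings tend to the segments $B_i\cap\Gamma^n$ and the arcs $A_i(u_i)$ tend to $A_i(0)$, uniformly in $u$. The union of these limits is $\Gamma^n$, and thus $d_H(\gamma_u,\Gamma^n)<\varepsilon$ for small $\eta$.
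\end{proof}

\section{The displacement map}\label{Sec3}

\begin{proposition}\label{P3}
	Let $J_1\supset\dots\supset J_k$ be an alternating chain, $k\geqslant1$, and let $\eta\in(0,\delta)$. Then there is $\mu\in\mathbb{R}^n$ for which \eqref{system} has at least $k$ simple solutions in $(0,\eta)^n$.
\end{proposition}

\begin{proof}
We compose the maps \eqref{shift}. That is, given $s\geqslant0$ and $a=(a_1,\dots,a_n)$ with $a_i\geqslant0$, we define
\begin{equation}\label{recursion}
	f_0=s, \qquad u_i=a_i+f_{i-1}, \qquad f_i=D_i(u_i)-D_i(a_i), \qquad i\in\{1,\dots,n\}.
\end{equation}
These functions of $(s,a)$ are continuous, nonnegative and zero at the origin. Hence there is $\theta>0$ such that they are all defined on $[0,\theta)^{n+1}$, with $u_i<\eta$. For $s>0$ they are positive, because the $D_i$ are strictly increasing, and therefore they are smooth in $s$. The \emph{displacement map} $g_a(s)=s-f_n(s,a)$ satisfies
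\begin{equation}\label{derivative}
	g_a(0)=0, \qquad g_a'(s)=1-\prod_{i=1}^nD_i'(u_i) \quad\text{for } s>0.
\end{equation}
Let $J(a)=\{i\colon a_i=0\}$. The map \eqref{shift} has order $r_i$ if $a_i=0$. If $a_i>0$ it has order $1$, because $D_i'(a_i)>0$. Thus $f_n(\cdot,a)$ has order $r_{J(a)}$, and consequently:
\begin{equation}\label{sign}
	\text{if $r_{J(a)}\neq1$, then $g_a(s)$ has the sign of $r_{J(a)}-1$ for all small $s>0$.}
\end{equation}

We claim that for each $j\in\{1,\dots,k\}$ there are $a\in[0,\theta)^n$ with $J(a)=J_j$, and points $\theta>s_1>\dots>s_j>0$, such that $g_a(s_l)$ has the sign of $r_{J_l}-1$ for every $l\leqslant j$. For $j=1$, take any $a$ with $J(a)=J_1$ and use \eqref{sign}. To pass from $j$ to $j+1$, give a positive value to the coordinates $a_i$ with $i\in J_j\setminus J_{j+1}$. By continuity, if this value is small then the signs of $g_a(s_1),\dots,g_a(s_j)$ do not change. Now $J(a)=J_{j+1}$, and \eqref{sign} provides $s_{j+1}\in(0,s_j)$. The claim follows.

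Fix $a$ and $s_1,\dots,s_k$ given by the claim for $j=k$, and put $s_{k+1}=0$. Let $c$ be a number with the sign of $g_a(s_k)$ and with $0<|c|<\min_{j\leqslant k}|g_a(s_j)|$. By Sard's Theorem the critical values of $g_a$ on $(0,\theta)$ have measure zero, so we can choose $c$ to be a regular value. The numbers $g_a(s_1),\dots,g_a(s_k)$ alternate in sign and $g_a(s_{k+1})=0$. Hence $c$ lies strictly between $g_a(s_{j+1})$ and $g_a(s_j)$ for every $j\in\{1,\dots,k\}$, and the equation $g_a(s)=c$ has a root in each of the $k$ disjoint intervals $(s_{j+1},s_j)$.

Finally, let
	\[\mu_1=a_1-D_n(a_n)+c, \qquad \mu_{i+1}=a_{i+1}-D_i(a_i) \quad\text{for } 1\leqslant i<n.\]
At each of the $k$ roots, \eqref{recursion} gives $u_{i+1}=a_{i+1}+f_i=D_i(u_i)+\mu_{i+1}$ for $i<n$, and
	\[u_1=a_1+s=a_1+f_n+c=D_n(u_n)+\mu_1.\]
So each root yields a solution $u\in(0,\eta)^n$ of \eqref{system}. These solutions are distinct because $u_1=a_1+s$, and they are simple by \eqref{derivative}, because $c$ is a regular value.
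\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Sec4}

We first check that $\Delta^*(\Gamma^n)\geqslant\Delta(\Gamma^n)$. Suppose that $\Delta(\Gamma^n)\geqslant1$ and let $\sigma$ attain the maximum in its definition. The sequence $R_{1,\sigma}-1,\dots,R_{n,\sigma}-1$ has a nonzero term and changes sign at least $\Delta(\Gamma^n)-1$ times. Hence it has a subsequence of $\Delta(\Gamma^n)$ nonzero terms with alternating signs. The corresponding sets $\{\sigma(1),\dots,\sigma(i)\}$, listed by decreasing $i$, form an alternating chain.

Now let $k=\Delta^*(\Gamma^n)$, which we may assume to be positive. Given $\varepsilon>0$, take $\eta$ from Proposition~\ref{P2} and then $\mu$ from Proposition~\ref{P3}. Then $\max_i|\mu_i|<\varepsilon$, and $Y_\varepsilon=X_\mu$ has $k$ hyperbolic limit cycles at Hausdorff distance less than $\varepsilon$ from $\Gamma^n$. The $W_i$ have compact support and do not depend on $\varepsilon$, so $Y_\varepsilon\to X$ in $\mathfrak{X}^\infty$. This settles the smooth case.

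Suppose that $X\in\mathcal{P}^r$, and let $Y_\varepsilon$ be the smooth vector field just constructed. Let $K_\varepsilon$ be a closed disk centered at the origin, of radius at least $1/\varepsilon$, that contains the $k$ limit cycles in its interior. We use two classical facts about a smooth vector field $Y$ and a closed disk $K$.
\begin{enumerate}[label=(\roman*)]
	\item There are polynomial vector fields $Z$ with $\|Z-Y\|_{r,K}$ arbitrarily small. This is the Weierstrass Approximation Theorem with derivatives, see for instance \cite{Kingsley}.
	\item If $\gamma$ is a hyperbolic limit cycle of $Y$ in the interior of $K$, then every smooth $Z$ with $\|Z-Y\|_{1,K}$ small enough has a hyperbolic limit cycle, which tends to $\gamma$ in the Hausdorff distance as $\|Z-Y\|_{1,K}\to0$. This is the persistence of a simple fixed point of the return map, see \cite{Andronov}.
\end{enumerate}
They give a polynomial vector field $Z_\varepsilon$ with $\|Z_\varepsilon-Y_\varepsilon\|_{r,K_\varepsilon}<\varepsilon$ that still has $k$ hyperbolic limit cycles at Hausdorff distance less than $\varepsilon$ from $\Gamma^n$. Moreover,
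	\[\|Z_\varepsilon-X\|_{r,K_\varepsilon}\leqslant\varepsilon\Bigl(1+\sum_{i=1}^n\|W_i\|_{r,B_i}\Bigr).\]
Every compact set is contained in $K_\varepsilon$ for small $\varepsilon$, and therefore $Z_\varepsilon\to X$ in $\mathcal{P}^r$. \hfill$\square$

\begin{remark}\label{Comparison}
	In \cite{BGS} the bump functions are approximated by polynomials at the outset, so the perturbation reaches the saddles and the Dulac maps vary with the parameters. Each smaller polycycle is then found by the Implicit Function Theorem. This calls for Melnikov integrals and their convergence under approximation, and for the results of Mar\'in and Villadelprat \cite{MV} on the differentiability of the Dulac map with respect to parameters. Each limit cycle comes from a curve without contact and the Poincar\'e--Bendixson Theorem, and separate arguments deal with non-isolated periodic orbits and with ratios equal to $1$. None of these steps is needed above. The maps $D_i$ never change, the required connections are built into \eqref{recursion}, and the approximation only has to preserve finitely many hyperbolic limit cycles.
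\end{remark}

\section{Final considerations}\label{Sec5}

If $r_J\neq1$ for every nonempty $J$, then $\Delta^*(\Gamma^n)=\Delta(\Gamma^n)$. Indeed, the members of an alternating chain of length $k$ are initial segments of some permutation $\sigma$. Since no $R_{i,\sigma}$ equals $1$, the index $i=1$ and at least $k-1$ other indices are counted in the definition of $\Delta(\Gamma^n)$.

For resonant ratios the two numbers can be far apart. Let $n=4m+1$, with $m\geqslant1$, and suppose that $2m+1$ ratios are equal to $2$ and the other $2m$ are equal to $1/2$. Polynomial vector fields with such a polycycle exist by \cite[Section 6]{BGS}. For every $\sigma$ and $i\geqslant2$, the integers $\log_2R_{i-1,\sigma}$ and $\log_2R_{i,\sigma}$ differ by $1$, so they cannot have opposite signs. Hence $\Delta(\Gamma^n)=1$. On the other hand, start from $\{1,\dots,n\}$ and remove alternately two indices with ratio $2$ and two indices with ratio $1/2$. The successive products are $2,1/2,2,\dots,2$, and Theorem~\ref{Main} gives $2m+1$ limit cycles.

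As in \cite[Theorem 1]{BGS}, we obtain no control on the degree of the polynomial perturbation, and the bound is not claimed to be sharp. Our argument also relies on the freedom to choose the perturbation. It does not address a prescribed generic unfolding, which is the setting of \cite{Duk2024,Duk2025}.

\end{document}
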